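\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\sigmn}{\Sigma^{(n)}}
\newcommand{\sigmone}{\Sigma^{(1)}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Elliptic genera, multi-fans and Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori and Masuda proved that the equivariant elliptic genus of level $N$
of a complete simplicial multi-fan of global type is rigid, and in fact
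zero, when the first Chern class is divisible by $N$. In this note their
theorem is proved by a direct computation of Fourier coefficients. Each
coefficient is a finite sum of fractions which cancels along the walls of
the multi-fan. The same computation gives the vanishing theorems of Hattori
for the orbifold elliptic genus.
\end{abstract}

\maketitle

\section{Introduction}

A multi-fan is a weighted system of cones which, unlike the cones of a fan,
are allowed to overlap. Multi-fans were introduced in \cite{M} and studied
in \cite{HM1}. They play for torus manifolds and torus orbifolds the part
that fans play for toric varieties. In \cite{HM2} Hattori and Masuda
attached an equivariant elliptic genus to a complete simplicial multi-fan
with prescribed edge vectors. Their main theorem
\cite[Theorem 5.2 and Corollary 5.3]{HM2} says that, for a multi-fan of
global type with first Chern class divisible by $N$, the genus of level $N$
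is rigid and vanishes.

The model for this result is the rigidity theorem for manifolds, predicted
by Witten and established in \cite{T}, \cite{BT}, \cite{H} and, by a shorter
modular argument, in \cite{L}. The proof in \cite{HM2} follows \cite{H}. One
restricts the genus to a circle and shows that the resulting elliptic
function has no poles. For this one first proves, by a multiplicity formula
for multi-polytopes and an induction, that the coefficients of certain
$q$-expansions are Laurent polynomials. One then sorts the cones into classes
for each order of torsion point, and applies a convergence lemma.

Hattori \cite{Ha1}, \cite{Ha2} extended the theorem to the orbifold elliptic
genus, and Waelder \cite{Wa} proved a vanishing theorem for toric
Calabi--Yau pairs. These treatments also start from the fact that the
$q$-coefficients of the genus are characters of the torus, which comes from
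index theory or from its combinatorial substitute. The short proof for
symplectic toric manifolds in \cite[Proposition 3.1]{BCSS} quotes
Hirzebruch's theorem. The most direct argument of this kind known to us is
that of Borisov and Libgober \cite[Lemma 8.1]{BL}. They prove a related theta
identity, for a subdivision of an orthant, by cancelling the poles of
adjacent cones and using induction on the dimension.

Our aim is to give a proof in which the poles of the genus never have to be
examined. A simple pole is integrable in the plane. So we keep all $n$
equivariant variables and regard the sum defining the genus, multiplied by an
exponential, as an integrable function on a real torus of dimension $2n$.
The term of a cone $I$ is a product of $n$ functions of independent variables,
and its Fourier coefficients are a constant times
$w(I)/\prod_{i\in I}\pr{\mu}{v_i}$, where $\mu$ encodes the frequency. By
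completeness these fractions add up to zero. This is the whole proof
(Lemma \ref{lemm:fraction}, Lemma \ref{lemm:kronecker} and
Theorem \ref{theo:main}). It needs no $q$-expansion, modular transformation,
induction or removal of singularities, and it takes only definitions from
\cite{HM1} and \cite{HM2}. The tools are the theorems of Stokes and Fubini,
and the uniqueness theorem for Fourier series: an integrable function on a
compact torus whose Fourier coefficients are all zero vanishes almost
everywhere.

Both lemmas are classical in substance, although we prove them in full.
Lemma \ref{lemm:kronecker} is Kronecker's double series
\cite[Chapter VIII]{We}, read as a Fourier expansion. For an ordinary fan
Lemma \ref{lemm:fraction} says that the Laplace transforms of the maximal
cones add up to zero, cf.\ \cite{Ba}. It is also a form of the relation
satisfied by Sczech's rational cocycle \cite{S}, and the cancellation in its
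proof is a linear counterpart of the one in \cite{BL}. The idea of deriving
identities between periodic functions from partial fractions goes back to
Eisenstein \cite{We}, and in several variables it underlies the theory of
Eisenstein cocycles \cite{S}, \cite{BCG}. What we believe to be new is the
observation that the theorem of Hattori and Masuda follows at once from these
two facts.

Sections 2 and 3 recall the definitions and contain one lemma each. The
theorem is proved in Section 4. Section 5, which is not needed for that proof,
applies the same computation to the orbifold elliptic genus.


\section{Multi-fans}

We use the notation of \cite{HM2}. Let $L$ be a lattice of rank $n\geq1$ with
dual $L^*$, and put $L_\R=L\otimes\R$, $L_\C=L\otimes\C$ and
$L_\C^*=L^*\otimes\C$. Let $\Delta=(\Sigma,C,w^\pm)$ be an $n$-dimensional
simplicial multi-fan in $L$, with edge vectors
$\V=\{v_i\in L\}_{i\in\sigmone}$ which need not be primitive. Thus $\Sigma$ is
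a finite simplicial complex, $\Sigma^{(k)}$ is the set of its simplices with
$k$ vertices, and $\Sigma^{(0)}=\{\emptyset\}$. For $I\in\Sigma$ the vectors
$v_i$, $i\in I$, are linearly independent and generate the cone $C(I)$. Each
$I\in\sigmn$ carries an integer weight $w(I)=w^+(I)-w^-(I)$.

Throughout, $\Delta$ is complete. By definition this includes the
pre-completeness of the one-dimensional projected multi-fans, which is the
following condition. We use nothing else about completeness.
\begin{itemize}
\item[(C)] Let $J\in\Sigma^{(n-1)}$. The cones $C(I)$ with
$J\subset I\in\sigmn$ which lie on one side of the hyperplane spanned by
$C(J)$ have the same total weight as those which lie on the other side.
\end{itemize}

For $I\in\sigmn$ let $\{u_i^I\}_{i\in I}$ be the basis dual to
$\{v_i\}_{i\in I}$, and put
\[ L_{I,\V}=\sum_{i\in I}\Z v_i,\qquad H_I=L/L_{I,\V},\qquad
   L_\V=\bigcap_{I\in\sigmn}L_{I,\V}. \]
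We write $v(h)\in L$ for a representative of $h\in H_I$. A vector $v$ is
\emph{generic} if it lies in the span of no cone of dimension less than $n$.
In that case every $\pr{u_i^I}{v}$ is non-zero. The pair $(\Delta,\V)$ is of
\emph{global type} if
\begin{itemize}
\item[(P)] the lattice $L_{I,\V}$ does not depend on $I\in\sigmn$, and so
equals $L_\V$.
\end{itemize}
A non-singular multi-fan satisfies (P) with $L_\V=L$.

The \emph{first Chern class} $c_1(\Delta,\V)$ is the class of $(1,\dots,1)$ in
the cokernel of the map $L^*\to\Z^{\sigmone}$, $u\mapsto(\pr{u}{v_i})_i$.
So it is divisible by $N$ exactly when there is $u\in L^*$ with
\begin{equation}\label{eq:divisible}
 \pr{u}{v_i}\equiv1 \pmod N\qquad\text{for all } i\in\sigmone .
\end{equation}

\begin{lemm}\label{lemm:fraction}
For every $\mu\in L_\C^*$ for which the denominators are non-zero,
\[ \sum_{I\in\sigmn}\frac{w(I)\,|H_I|}{\prod_{i\in I}\pr{\mu}{v_i}}=0 . \]
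\end{lemm}

\begin{proof}
Call the sum $R$. Multiplying its $I$-th term by
$\mu=\sum_{i\in I}\pr{\mu}{v_i}u_i^I$ and collecting terms according to
$J=I\setminus\{i\}$, we get
\[ R\mu=\sum_{J\in\Sigma^{(n-1)}}\frac1{\prod_{j\in J}\pr{\mu}{v_j}}
   \sum_{I=J\cup\{i\}\in\sigmn}w(I)\,|H_I|\,u_i^I . \]
Fix $J=\{j_1,\dots,j_{n-1}\}$ and let $d$ be the linear form
$v\mapsto\det(v,v_{j_1},\dots,v_{j_{n-1}})$, computed in a basis of $L$.
Then $u_i^I=d/d(v_i)$ and $|H_I|=|d(v_i)|$. Hence $|H_I|u_i^I=\pm d$,
according to the side of the hyperplane $d=0$ on which $C(I)$ lies. By (C) the
inner sum is zero. Since $\mu\neq0$, it follows that $R=0$.
\end{proof}


\section{Elliptic genera of multi-fans}

Write $\e(s)=e^{2\pi\img s}$. For $z,\tau,\sigma\in\C$ with $\Im\tau>0$ put
$t=\e(z)$, $q=\e(\tau)$, $\zeta=\e(\sigma)$, $\zeta^s=\e(s\sigma)$ and
\[ \phi(z)=\phi(z,\tau,\sigma)=\zeta^{-\frac12}\,\frac{1-\zeta t}{1-t}
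 \prod_{k=1}^\infty\frac{(1-\zeta tq^k)(1-\zeta^{-1}t^{-1}q^k)}
 {(1-tq^k)(1-t^{-1}q^k)} . \]
The product shows that $\phi$ is holomorphic in $z$ except for at most simple
poles on $\Lambda=\Z+\Z\tau$, and that
\begin{equation}\label{eq:period}
 \phi(z+1)=\phi(z),\qquad \phi(z+\tau)=\zeta^{-1}\phi(z).
\end{equation}
We denote the residue of $\phi$ at $z=0$ by $\rho=\rho(\sigma)$.

The \emph{elliptic genus along} a generic vector $v\in L_\V$ is the
meromorphic function
\begin{equation}\label{eq:genus}
 \varphi^v(\Delta,\V)=\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}\sum_{h\in H_I}
 \prod_{i\in I}\phi\bigl(\pr{u_i^I}{-zv-v(h)}\bigr).
\end{equation}
It is \emph{rigid} if it does not depend on $z$. The \emph{equivariant
elliptic genus} $\varphi(\Delta,\V)$ is the $q$-series of characters of the
torus $L_\R/L$ determined by the requirement that its restriction along each
generic $v\in L_\V$ be $\varphi^v(\Delta,\V)$. Thus it is zero exactly when
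all the functions \eqref{eq:genus} are zero. These genera are of \emph{level}
$N$ when $\zeta^N=1$ and $\zeta\ne1$, that is, when
$\sigma\in\frac1N\Z\setminus\Z$.

\begin{lemm}\label{lemm:kronecker}
Let $\sigma\notin\Lambda$, $a\in\Z$ and $b\in\sigma+\Z$. Then
\[ g_{a,b}(x,y)=\phi(x+\tau y)\,\e(ax+by) \]
is an integrable function on $\R^2/\Z^2$, and
\[ \int_{\R^2/\Z^2}g_{a,b}\,dx\,dy=\frac{\rho}{b-\tau a}. \]
\end{lemm}

\begin{proof}
We have $b-\tau a\neq0$ because $\sigma\notin\Lambda$. Put $z=x+\tau y$.
The function $g=g_{a,b}$ is $\Z^2$-periodic by \eqref{eq:period}. On the torus
it is smooth away from the origin and $O(1/|z|)$ near it, so it is integrable.
Away from the origin $\phi(z)\,dz$ is closed, and therefore
\[ d(g\,dz)=2\pi\img\,g\,(a\,dx+b\,dy)\wedge dz
   =-2\pi\img\,(b-\tau a)\,g\,dx\wedge dy . \]
Stokes' theorem on the torus with the disc $|z|<\epsilon$ removed gives
\[ (b-\tau a)\int_{\R^2/\Z^2} g\,dx\,dy
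   =\lim_{\epsilon\to0}\frac1{2\pi\img}\oint_{|z|=\epsilon}g\,dz=\rho,\]
where the circle is traversed counterclockwise.
\end{proof}


\section{Rigidity theorem}

The following statement comprises Theorem 5.2 and Corollary 5.3 of \cite{HM2}.

\begin{theo}[Hattori--Masuda]\label{theo:main}
Suppose that the complete simplicial multi-fan $\Delta$ and the edge vectors
$\V$ satisfy {\rm(P)}, and that $c_1(\Delta,\V)$ is divisible by $N>1$. Then,
for every generic $v\in L_\V$, the genus $\varphi^v(\Delta,\V)$ of level $N$
is identically zero. In particular it is rigid, and the equivariant elliptic
genus $\varphi(\Delta,\V)$ of level $N$ vanishes.
\end{theo}

\begin{proof}
Fix $\tau$, and consider the function
\[ F(Z)=\sum_{I\in\sigmn}w(I)\prod_{i\in I}\phi\bigl(\pr{u_i^I}{Z}\bigr). \]
It is continuous on the open set $U$ of those $Z\in L_\C$ for which no
$\pr{u_i^I}{Z}$ lies in $\Lambda$. By (P) every $H_I$ is the same group $H$,
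and \eqref{eq:genus} is the average of $F(-zv-v(h))$ over $h\in H$. Since $v$
is generic, the points $-zv-v(h)$ lie in $U$ for all $z$ outside a discrete
set. So it is enough to show that $F=0$ on $U$.

Write $Z=x+\tau y$ with $x,y\in L_\R$. Take $u$ as in \eqref{eq:divisible}, and
let $\alpha\in L_\V^*$ and $\beta\in\sigma u+L_\V^*$, where $L_\V^*$ is the
dual lattice of $L_\V$. For $i\in I\in\sigmn$ we have
\[ a_i:=\pr{\alpha}{v_i}\in\Z,\qquad b_i:=\pr{\beta}{v_i}\in\sigma+\Z, \]
because $v_i\in L_\V$ and $N\sigma\in\Z$. Since $\alpha=\sum_{i\in I}a_iu_i^I$
and $\beta=\sum_{i\in I}b_iu_i^I$ for each $I$,
\begin{equation}\label{eq:split}
 F(x+\tau y)\,\e\bigl(\pr{\alpha}{x}+\pr{\beta}{y}\bigr)
 =\sum_{I\in\sigmn}w(I)\prod_{i\in I}
  g_{a_i,b_i}\bigl(\pr{u_i^I}{x},\pr{u_i^I}{y}\bigr).
\end{equation}
For each $I$ the vectors $\{v_i\}_{i\in I}$ form a basis of $L_\V$, so the
coordinates $(\pr{u_i^I}{x},\pr{u_i^I}{y})_{i\in I}$ identify the torus
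$(L_\R/L_\V)^2$ with $(\R^2/\Z^2)^n$. By Lemma \ref{lemm:kronecker} and
Fubini's theorem, \eqref{eq:split} is an integrable function on this torus
with mean value
\[ \rho^n\sum_{I\in\sigmn}
   \frac{w(I)}{\prod_{i\in I}\pr{\beta-\tau\alpha}{v_i}} . \]
This is zero by Lemma \ref{lemm:fraction}, since $|H_I|$ does not depend on $I$.

As $\alpha$ and $\beta$ vary, these mean values run through all the Fourier
coefficients of $F(x+\tau y)\,\e(\sigma\pr{u}{y})$. Hence $F=0$ almost
everywhere, and by continuity $F=0$ on $U$.
\end{proof}

\begin{exam}
The fan of $\mathbb P^n$ has edge vectors $v_0,\dots,v_n$ with
$v_0+\dots+v_n=0$, and its first Chern class is divisible by $n+1$. For
$Z=\sum_iz_iv_i$ the identity $F=0$ reads
\[ \sum_{j=0}^n\prod_{i\neq j}\phi(z_i-z_j)=0
   \qquad(\zeta^{n+1}=1,\ \zeta\neq1). \]
On Fourier coefficients it is the relation $\mu_0+\dots+\mu_n=0$ divided by
$\mu_0\cdots\mu_n$, where $\mu_i=\pr{\beta-\tau\alpha}{v_i}$.
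\end{exam}


\section{Applications}

Lemma \ref{lemm:fraction} does not require (P), and we now drop that
condition. The factor $|H_I|$ in the lemma is the one produced by the double
sum in the orbifold elliptic genus. We may also let $\sigma$ depend on the
edge. The product formula for $\phi$ shows that $\rho(\sigma)\neq0$ for
$\sigma\notin\Lambda$.

\begin{theo}\label{theo:orbifold}
Let $\Delta$ be a complete simplicial multi-fan with arbitrary edge vectors
$\V$. Let $\eta\in L_\C^*$, and for $i\in\sigmone$ let
$\sigma_i\in\pr{\eta}{v_i}+\Z$ with $\sigma_i\notin\Lambda$. Then the
meromorphic function
\[ \hat F(Z)=\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}\sum_{h_1,h_2\in H_I}
 \e\bigl(\pr{\eta}{v(h_1)}\bigr)\prod_{i\in I}
 \frac{\phi\bigl(\pr{u_i^I}{Z+\tau v(h_1)-v(h_2)},\tau,\sigma_i\bigr)}
      {\rho(\sigma_i)} \]
on $L_\C$ is identically zero.
\end{theo}

\begin{proof}
Let $\alpha\in L^*$ and $\beta\in\eta+L^*$, so that
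$a_i=\pr{\alpha}{v_i}\in\Z$ and $b_i=\pr{\beta}{v_i}\in\sigma_i+\Z$. Put
\[ G_I(x,y)=\prod_{i\in I}\rho(\sigma_i)^{-1}
   g_{a_i,b_i}\bigl(\pr{u_i^I}{x},\pr{u_i^I}{y}\bigr), \]
where the $i$-th factor is formed with $\sigma_i$ in place of $\sigma$. By
Lemma \ref{lemm:kronecker}, $G_I$ is an integrable function on
$(L_\R/L_{I,\V})^2$ with mean value
$1/\prod_{i\in I}\pr{\beta-\tau\alpha}{v_i}$. Since $\alpha$ and $\beta-\eta$
take integer values on $L$,
\[ \hat F(x+\tau y)\,\e\bigl(\pr{\alpha}{x}+\pr{\beta}{y}\bigr)
 =\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}\sum_{h_1,h_2\in H_I}
  G_I\bigl(x-v(h_2),y+v(h_1)\bigr). \]
The inner sum is a function on $(L_\R/L)^2$ whose mean value is $|H_I|^2$ times
that of $G_I$. By Lemma \ref{lemm:fraction} the right hand side has mean value
zero. Thus every Fourier coefficient of
$\hat F(x+\tau y)\,\e(\pr{\eta}{y})$ is zero, and $\hat F=0$.
\end{proof}

Put $u^I=\sum_{i\in I}u_i^I$. The \emph{orbifold elliptic genus} along a
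generic $v\in L_\V$ is
\[ \hat\varphi^v(\Delta,\V)=\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}
 \sum_{h_1,h_2\in H_I}\zeta^{\pr{u^I}{v(h_1)}}\prod_{i\in I}
 \phi\bigl(\pr{u_i^I}{-zv+\tau v(h_1)-v(h_2)}\bigr). \]
If $N$ is prime to every $|H_I|$, the rational number $\pr{u^I}{v(h_1)}$ has a
residue modulo $N$. Using this residue as the exponent of $\zeta$ defines the
\emph{modified orbifold elliptic genus} $\breve\varphi^v(\Delta,\V)$ of level
$N$. We recover Theorems 3.2, 3.3 and 3.4 of \cite{Ha1}.

\begin{coro}[Hattori]
Let $\Delta$ be a complete simplicial multi-fan with edge vectors $\V$, and let
$N>1$.
\begin{enumerate}
\item If $N$ is prime to every $|H_I|$ and divides $c_1(\Delta,\V)$, then
$\breve\varphi^v(\Delta,\V)=0$ at level $N$.
\item If $c_1(\Delta,\V)$ is $T$-Cartier divisible by $N$, that is, if
\eqref{eq:divisible} holds for some $u\in L^*$ with $u^I-u\in NL^*$ for all
$I\in\sigmn$, then $\hat\varphi^v(\Delta,\V)=0$ at level $N$.
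\item If $c_1(\Delta,\V)=0$, then $\hat\varphi^v(\Delta,\V)=0$ for all $\sigma$.
\end{enumerate}
\end{coro}

\begin{proof}
In (i) take $u$ as in \eqref{eq:divisible}, and in (ii) take the given $u$.
In (iii) take $u\in L^*$ with $\pr{u}{v_i}=1$ for all $i$; by continuity we may
assume there that $\sigma\notin\Lambda$. Apply Theorem \ref{theo:orbifold} with
$\eta=\sigma u$ and $\sigma_i=\sigma$. The genus in question equals
$\rho^n\hat F(-zv)$, provided that the power of $\zeta$ in its definition
equals $\zeta^{\pr{u}{v(h_1)}}$. In (i) this holds because
\[ \pr{u}{v(h_1)}=\sum_{i\in I}\pr{u}{v_i}\pr{u_i^I}{v(h_1)} \]
has the same residue modulo $N$ as $\pr{u^I}{v(h_1)}$. In (ii) it holds because
$u^I-u\in NL^*$, and in (iii) because $u^I=u$.
\end{proof}

\begin{note}
For a non-singular ordinary fan and $\sigma_i=\pr{\eta}{v_i}$, the function
$\hat F$ is, up to normalization, the fixed point expression for the
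equivariant elliptic genus of a toric Calabi--Yau pair. Its vanishing in that
case is the theorem of Waelder \cite{Wa}.
\end{note}


\end{document}
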